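\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wo}{w_\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\title[Crossings in multi-cluster complexes]
{Crossings and minimal non-faces of multi-cluster complexes
for finite reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every minimal non-face of the $k$th multi-cluster complex of
a finite Coxeter group has $k+1$ elements, as conjectured by Ceballos,
Labb\'e and Stump. We identify these non-faces, count them for the
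classical groups, and obtain a polygon model in type~$D$.
\end{abstract}

\maketitle

\section{Introduction and background}

The triangulations of a convex polygon are the facets of a simplicial
complex whose minimal non-faces are the pairs of crossing diagonals.
This complex has been generalised in two directions, to
\begin{itemize}
\item the {\em cluster complexes} of Fomin and Zelevinsky~\cite{FZ} and
Reading~\cite{Reading}, one for each finite Coxeter group, whose minimal
non-faces are pairs of incompatible roots; and
\item the {\em multi-associahedra} studied by Jonsson~\cite{Jonsson}, whose
minimal non-faces are sets of $k+1$ pairwise crossing diagonals.
\end{itemize}

Ceballos, Labb\'e and Stump~\cite{CLS} united the two in the
{\em multi-cluster complex} $\Delta^k(W)$ of a finite Coxeter group~$W$.
It is defined as a subword complex, and the definition gives no notion of
crossing. They conjectured in \cite[\S9]{CLS} that all minimal non-faces of
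$\Delta^k(W)$ nevertheless have $k+1$ elements. For $k=1$ this says that
cluster complexes are flag. In type~$A$ it follows from the identification
with the multi-associahedron \cite{PP,Stump,SS}, and in type~$B$ from the
identification in~\cite{CLS} with the centrally symmetric version of Soll
and Welker~\cite{SW}. The dihedral case and some computer checks in small
rank are also in~\cite{CLS}. As far as we know, the conjecture has remained
open for $k\geq2$ in type~$D$ and in the exceptional types.

We prove it for all $W$ and $k$, and say which sets the minimal non-faces
are. In type~$D$ the answer is a polygon model, which reduces for $k=1$ to
that of~\cite{FZ}. For each classical group we find that the minimal
non-faces are as numerous as the multichains of $k+1$ elements in the root
poset.

The method resembles one in the work of Fink and Iriarte~\cite{FI} on noncrossing
and nonnesting partitions, which extends a type~$A$ bijection of
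Athanasiadis~\cite{Ath}. They treat the blocks of a partition as chains to
be placed. Passing over the ground set one dot at a time, they keep a
counter for each unfinished block and let a fixed policy decide where each
dot goes, so that a few statistics determine the outcome. They reach
type~$D$ from type~$B$ by merging two central dots and retaining tags. We
run a similar scan along a word in the Coxeter generators, with walks on the
Coxeter graph as the chains. When a chain cannot be placed, its counter has
recorded exactly $k+1$ obstructing dots. Our counts in the classical types
also use statistics, a policy, and merging with tags.

One further ingredient is needed, namely a reason why the chains may be
placed independently of each other. We get it from a family of ideals in
the preprojective algebra \cite{IR,BIRS,Mizuno}. These ideals have been
related to subwords of powers of a Coxeter element before, by Amiot, Iyama,
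Reiten and Todorov~\cite{AIRT} and by Oppermann, Reiten and
Thomas~\cite{ORT}. The argument is uniform for simply laced groups, and the
other groups are reached by unfolding.

The rest of this section recalls the complexes (\S\ref{ssec:uniform}), the
algebraic results we quote (\S\ref{ssec:walks}), and the classical diagrams
(\S\ref{ssec:classical}). Section~\ref{sec:main} states the central
theorem, develops the scan, works through types $A$, $B$ and~$D$, and
finally assembles the proof.

\subsection{Uniform multi-cluster complexes}\label{ssec:uniform}

Fix an integer $k\geq1$ and a finite Coxeter system $(W,S)$ with longest
element~$\wo$. One word in $S$ {\em contains} another if the second is a
subword of the first, not necessarily a consecutive one. We call a word
{\em full} if it contains a reduced word for~$\wo$. The {\em Demazure
product} of a word is computed by multiplying its letters from left to
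right, omitting each letter that would lower the length. A word is full if
and only if its Demazure product is $\wo$ \cite[Lemma~3.4]{KM}.

\begin{definition}
Let $c$ be a word using each letter of $S$ once, and let $\wo(c)$ be the
leftmost subword of $ccc\cdots$ that is a reduced word for~$\wo$. Put
$Q=c^k\wo(c)$. The faces of the {\em multi-cluster complex} $\Delta^k(W)$
are the sets $F$ of positions in $Q$ such that the remaining word
$Q\setminus F$ is full.
\end{definition}

Up to isomorphism the complex does not depend on $c$
\cite[Theorem~2.6]{CLS}. For reducible $W$ it is the join of the complexes
of the factors. Unless we say otherwise, $W$ will be irreducible, with
Coxeter number~$h$.

The Coxeter graph is then a tree. Choose a proper colouring
$\eps:S\to\{0,1\}$, let $c_i$ be the product of the generators of
colour~$i$, and take $c=c_0c_1$. The alternating word $c_0c_1c_0\cdots$
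with $h$ factors is a reduced word for $\wo$
\cite[Ch.~V, \S6, Ex.~2]{Bourbaki}, so $Q$ is the alternating word with
$h+2k$ factors. We name its positions by the {\em dots}
$$(s,t)\in S\times\Z,\qquad 0\leq t<h+2k,\qquad t\equiv\eps(s)\pmod2,$$
and call $t$ the {\em time} of the dot $(s,t)$.

\subsection{Walks and preprojective algebras}\label{ssec:walks}

A {\em walk} with $\ell$ steps is a sequence $(v_0,\ldots,v_\ell)$ in $S$
whose consecutive terms are adjacent in the Coxeter graph. We also regard
it as a word with $\ell+1$ letters.

Suppose $W$ is simply laced. The walks are a basis of the path algebra of
the graph over $\mathbb C$: the product of two walks is their concatenation
if the first ends where the second starts, and is zero otherwise. The
{\em preprojective algebra} $\Pi$ is the quotient by the relations
\begin{equation}\label{eq:mesh}
\sum_{u\text{ adjacent to }v}(v,u,v)=0\qquad(v\in S).
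\end{equation}
Let $I_s$ be the ideal of $\Pi$ spanned by all walks other than the trivial
walk~$(s)$. It is generated by the other trivial walks, so $I_s^2=I_s$.
Write $s^*=\wo s\wo$.

\begin{theorem}\label{th:quoted}
Let $W$ be simply laced.
\begin{enumerate}
\item {\rm\cite[\S4]{BBK}} The algebra $\Pi$ is finite dimensional. The
socle of the right ideal generated by $(s)$ is spanned by one walk, which
has $h-2$ steps and ends at~$s^*$.
\item {\rm\cite[Theorem~2.14]{Mizuno}, after \cite{IR,BIRS}} If
$s_1\cdots s_\ell$ is a reduced word for $w$, the ideal
$I_w=I_{s_1}\cdots I_{s_\ell}$ depends only on~$w$. Distinct elements of
$W$ give distinct ideals.
\end{enumerate}
\end{theorem}

By (1), every walk from $s$ that is nonzero in $\Pi$ is an initial segment
of a nonzero walk with $h-2$ steps, and every walk of the latter kind ends
at~$s^*$. By (2), the product of the ideals along any word is $I_w$, where
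$w$ is the Demazure product. A high power of $c$ is full, and its product
of ideals is zero because $\bigcap_s I_s$ is nilpotent. Hence $I_{\wo}=0$,
and
\begin{equation}\label{eq:full}
s_1\cdots s_p\text{ is full}\quad\Longleftrightarrow\quad
I_{s_1}\cdots I_{s_p}=0.
\end{equation}

Every irreducible $W$ has an {\em unfolding} \cite{Lusztig,Muhlherr,Crisp}.
This is a simply laced system $(\tilde W,\tilde S)$ with the same Coxeter
number, together with a surjection $\phi:\tilde S\to S$ that takes adjacent
vertices to adjacent vertices and has the following property. Replacing each
$s\in S$ by the product of the commuting generators in $\phi^{-1}(s)$
embeds $W$ in $\tilde W$ and takes reduced words to reduced words. A simply
laced group is its own unfolding, and the groups $B_n$, $F_4$, $H_3$,
$H_4$, $I_2(m)$ unfold respectively to $A_{2n-1}$, $E_6$, $D_6$, $E_8$,
$A_{m-1}$.

If $s$ is an ascent of $w\in W$, then all of $\phi^{-1}(s)$ are ascents of
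its image, and the same holds for descents. So unfolding respects Demazure
products and longest elements. In particular a word is full if and only if
its unfolding is full.

\subsection{Classical diagrams}\label{ssec:classical}

A diagonal of a convex polygon is {\em relevant} if at least $k$ vertices
lie strictly on each side of it. In a family of $k+1$ pairwise crossing
diagonals every member is relevant. The family is determined by its $2k+2$
endpoints, each being joined to the one opposite to it in their cyclic
order.

\begin{definition}
In a regular polygon with an even number of vertices, a {\em signed
diameter} is a diameter with a sign at each end, the product of the two
signs being $(-1)^{k+1}$. Consider $k+1$ pairwise crossing diagonals, with
any diameters among them signed. The family is {\em alternating} if the
given signs extend to signs on all $2k+2$ endpoints that alternate around
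the polygon.
\end{definition}

Thus a family with at most one diameter is always alternating.

The {\em root poset} of a Weyl group consists of the positive roots, with
$\beta\leq\beta'$ when $\beta'-\beta$ is a nonnegative combination of simple
roots. By a {\em nesting} we mean a multichain
$\beta_0\leq\cdots\leq\beta_k$ in this poset. Types $B_n$ and $C_n$ have the
same Coxeter group and isomorphic root posets, so we treat only~$B_n$.

\section{Crossings for finite reflection groups}\label{sec:main}

\subsection{Statement of the central theorem}

\begin{definition}\label{def:crossing}
Let $\gamma=(v_0,\ldots,v_{h-2})$ be a walk with $h-2$ steps. For integers
$0\leq a_0\leq\cdots\leq a_k\leq h-2$, put
$$X(\gamma,a)=\{(v_{a_j},\ \eps(v_0)+a_j+2j):0\leq j\leq k\}.$$
The walk $\gamma$ is {\em essential} if every reduced word for $\wo$
contains it. A {\em crossing} is a set $X(\gamma,a)$ with $\gamma$
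essential.
\end{definition}

The times in $X(\gamma,a)$ increase strictly, have the correct parities,
and are less than $h+2k$. So $X(\gamma,a)$ is a set of exactly $k+1$ dots.

\begin{theorem}\label{th:central}
Let $W$ be a finite Coxeter group and let $k\geq1$.
\begin{enumerate}
\item Every minimal non-face of $\Delta^k(W)$ has $k+1$ elements. If $W$ is
irreducible, the minimal non-faces are precisely the crossings.
\item For $n\geq3$, the vertices of $\Delta^k(D_{n+1})$ can be identified
with the signed diameters of a regular $2(n+k)$-gon together with the
centrally symmetric pairs of its other relevant diagonals. A set of
vertices is a face if and only if no alternating family of $k+1$ pairwise
crossing diagonals can be chosen from it.
\item For $W=A_{n-1}$, $B_n$ and $D_{n+1}$, the number of minimal non-faces
equals the number of nestings. These numbers are respectively
$$\binom{n+2k}{2k+2},\qquad \binom{n+k}{k+1}^2,\qquad
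\frac{n+2k+1}{n+k}\binom{n+k}{k+1}^2.$$
\end{enumerate}
\end{theorem}

\begin{example}
Take $W=D_4$. For $k=1$ a signed diameter of the octagon has the same sign
at both ends, and two crossing diameters are forbidden exactly when their
signs differ. This is the rule of~\cite{FZ}. Part~(3) gives $54$ minimal
non-faces, in agreement with the $16$ vertices and $66$ edges of the
cluster complex.

For $k=2$ a signed diameter of the decagon has opposite signs at its ends,
so we may draw it as an arrow. Three arrows on distinct diameters are
forbidden exactly when heads and tails alternate around the decagon. The
complex has $20$ vertices and $160$ minimal non-faces.
\end{example}

\subsection{Dot by dot}

We begin by placing a single chain.

\begin{lemma}\label{lem:scan}
Let $\gamma$ be a walk with $h-2$ steps and let $F$ be a set of dots. Then
$Q\setminus F$ contains $\gamma$ if and only if $F$ contains none of the
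sets $X(\gamma,a)$.
\end{lemma}

\begin{proof}
Read the dots in order, maintaining an open block $(B,\kappa)$. Here $B$ is
the set of dots assigned to $\gamma$ so far, and $\kappa$ is the number of
dots we can still afford to lose. Start with $(\emptyset,k)$. A dot is
{\em wanted} if its letter is $v_{|B|}$, and we apply the following policy.
\begin{quote}
A wanted dot outside $F$ joins $B$. A wanted dot in $F$ is lost, and
lowers $\kappa$ by one. Other dots are passed over.
\end{quote}
Consecutive vertices of $\gamma$ have different colours. So the next wanted
dot comes one unit of time after an assigned dot, and two units after a
lost one. When $i$ dots have been assigned and $j$ have been lost, the next
wanted dot is therefore
$$(v_i,\ \eps(v_0)+i+2j).$$
This dot exists whenever $i\leq h-2$ and $j\leq k$, so the scan continues
until $|B|=h-1$ or $\kappa=-1$. In the first case $B$ is an occurrence of
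$\gamma$ in $Q\setminus F$. In the second case the lost dots form the set
$X(\gamma,a)\subseteq F$, where $a_0,\ldots,a_k$ are the values of $|B|$ at
the moments of loss.

It remains to see that every occurrence of $\gamma$ in $Q$ meets every
$X(\gamma,a)$. An occurrence consists of dots $(v_i,\eps(v_0)+i+2d_i)$ with
$0\leq d_0\leq\cdots\leq d_{h-2}$, and $d_{h-2}\leq k$ because all times
are less than $h+2k$. The map $j\mapsto d_{a_j}$ is a weakly increasing map
of $\{0,\ldots,k\}$ to itself, so it has a fixed point~$j$. The dot
$(v_{a_j},\eps(v_0)+a_j+2j)$ lies in both sets.
\end{proof}

\subsection{Chain by chain}

Next we show that fullness can be tested one chain at a time.

\begin{lemma}\label{lem:ideal}
Let $W$ be simply laced. The ideal $I_{s_1}\cdots I_{s_p}$ is spanned by
the walks that are not contained in the word $s_1\cdots s_p$.
\end{lemma}

\begin{proof}
For a word $P$, let $U(P)$ be the set of walks it does not contain. If $P$
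is empty, $U(P)$ consists of all walks, and these span~$\Pi$. By induction
it suffices to show that $U(sP)$ is the set of concatenations $\alpha\beta$
with $\alpha\neq(s)$ and $\beta\in U(P)$.

Let $\gamma\in U(sP)$. If $\gamma$ starts at $v\neq s$, take $\alpha=(v)$
and $\beta=\gamma$. If $\gamma$ starts at~$s$, it has at least one step,
since $sP$ contains~$(s)$. Take $\alpha$ to be the first step and $\beta$
the rest. Then $P$ does not contain $\beta$, or else $sP$ would
contain~$\gamma$.

Conversely, suppose that $\alpha\neq(s)$ and that $sP$ contains
$\alpha\beta$. Either $\alpha$ has a step, so that $\beta$ is a proper
suffix of the word $\alpha\beta$, or $\alpha\beta=\beta$ starts with a
letter other than~$s$. In both cases $P$ contains~$\beta$.
\end{proof}

For any irreducible $W$, let $\E$ be the set of images under $\phi$ of the
walks with $h-2$ steps that are nonzero in the preprojective algebra of the
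unfolding.

\begin{proposition}\label{prop:test}
A word is full if and only if it contains every walk in $\E$.
\end{proposition}

\begin{proof}
First let $W$ be simply laced. By \eqref{eq:full} and
Lemma~\ref{lem:ideal}, a word is full exactly when every walk that it fails
to contain is zero in~$\Pi$. Equivalently, it contains all nonzero walks.
Each nonzero walk is an initial segment of a member of~$\E$, which proves
the claim.

In general, a word $P$ is full if and only if its unfolding $\tilde P$ is.
Moreover $\tilde P$ contains a walk $\tilde\gamma$ if and only if $P$
contains $\phi(\tilde\gamma)$. Indeed, consecutive vertices of
$\tilde\gamma$ lie in different fibres of~$\phi$, so they cannot come from
the same letter of~$P$. The simply laced case now gives the result.
\end{proof}

\begin{corollary}\label{cor:nonfaces}
A set of dots is a non-face if and only if it contains a crossing. The set
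$\E$ is the set of all essential walks.
\end{corollary}

\begin{proof}
The walks in $\E$ are essential, by Proposition~\ref{prop:test} applied to
reduced words. If $F$ is a non-face, then $Q\setminus F$ fails to contain
some $\gamma\in\E$, and by Lemma~\ref{lem:scan} the set $F$ contains some
$X(\gamma,a)$. Conversely, if $F$ contains a crossing, the same lemma shows
that $Q\setminus F$ fails to contain an essential walk, so it is not full.

Now let $\gamma$ be essential. We may assume $h\geq3$, since in rank one
there is only one walk. Take $k=h-2$ and $a_j=j$. By the first paragraph,
$X(\gamma,a)$ contains, and hence equals, some $X(\gamma',a')$ with
$\gamma'\in\E$. Comparing times shows that $a'_j-j$ is constant. It is zero
because $0\leq a'_j\leq h-2$ for all~$j$. Thus $\gamma=\gamma'$.
\end{proof}

\subsection{Type $A$}

The model in this type is known \cite{PP,Stump,SS}. We derive it in the
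coordinates needed for the other types. Let $W=A_{N-1}$, with
$S=\{1,\ldots,N-1\}$, $h=N$ and $\eps(i)\equiv i$.

The essential walks are all the walks with $N-2$ steps from some $m$ to
$m^*=N-m$. To see this, note that such a walk has $m-1$ down steps and
$N-m-1$ up steps, and that every ordering of these steps stays in~$S$. By
\eqref{eq:mesh}, exchanging an adjacent up step and down step changes only
the sign. So the walks from $m$ to $m^*$ are equal up to sign, and by
Theorem~\ref{th:quoted}(1) they are the nonzero ones.

Put $L=N+2k$ and label the vertices of a polygon by $\Z/L$. A {\em lift} of
a diagonal is a pair of integers $(p,q)$ with $p<q<p+L$ that reduces to its
endpoints. The {\em time} of the lift is $p+q-k$. The lifts of a diagonal
form one orbit of the map $(p,q)\mapsto(q,p+L)$, which adds $L$ to the time.
Hence exactly one of them has time in $[0,L)$, and
\begin{equation}\label{eq:dictionary}
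(i,t)\longmapsto(p,q)=\Bigl(\frac{t-i}2,\ \frac{t+i}2+k\Bigr)
\end{equation}
is a bijection from the dots to the relevant diagonals.

\begin{proposition}\label{prop:A}
Under \eqref{eq:dictionary}, the crossings are the families of $k+1$
pairwise crossing diagonals. In order of time, the dots of a crossing are
$(z_j,z_{j+k+1})$ for $0\leq j\leq k$, where
$z_0<\cdots<z_{2k+1}<z_0+L$.
\end{proposition}

\begin{proof}
Place an essential walk from $m$ on the dots $(v_i,\eps(m)+i)$. In the
coordinates $(p,q)$ it becomes a lattice path, each step of which increases
one coordinate by~$1$. The path starts at a point $(P,R)$ of time $0$
or~$1$ with $R-P=m+k$, and ends at $(R-1-k,\,P+L-1-k)$. Every such path
occurs. A crossing is obtained by choosing $k+1$ points in weak order along
the path and moving the $j$th by $(j,j)$. So the crossings arising from
$(P,R)$ are the sequences $(p_j,q_j)$ with
\begin{equation}\label{eq:window}
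P\leq p_0<\cdots<p_k<R\leq q_0<\cdots<q_k<P+L.
\end{equation}
These diagonals cross pairwise.

Conversely, take $k+1$ pairwise crossing diagonals. List the integers
congruent to their endpoints as an increasing sequence $(z_j)_{j\in\Z}$.
Their lifts are the pairs $(z_j,z_{j+k+1})$, whose times increase with~$j$.
So the lifts with times $t_0<\cdots<t_k$ in $[0,L)$ satisfy
$p_0<\cdots<p_k<q_0<\cdots<q_k<p_0+L$. Let $P$ range over $(q_k-L,p_0]$ and
$R$ over $(p_k,q_0]$. Then $P+R-k$ takes every value in the nonempty range
from $t_k-L+2\leq1$ to $t_0\geq0$, so we can make it $0$ or~$1$. For this
choice \eqref{eq:window} holds, and it forces $R-P-k\in S$.
\end{proof}

\begin{corollary}\label{cor:A}
There are $\binom{N+2k}{2k+2}$ crossings and as many nestings.
\end{corollary}

\begin{proof}
A crossing is determined by its set of endpoints, which is an arbitrary
$(2k+2)$-subset of the polygon. A nesting consists of roots
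$e_{b_j}-e_{a_j}$ with
$1\leq a_k\leq\cdots\leq a_0<b_0\leq\cdots\leq b_k\leq N$. Adding
$0,1,\ldots,k,k,\ldots,2k$ to this sequence gives an arbitrary
$(2k+2)$-subset of $\{1,\ldots,N+2k\}$.
\end{proof}

\subsection{Type $B$}

Let $W=B_n$, with $S=\{0,\ldots,n-1\}$ and $h=2n$. It unfolds to $A_{2n-1}$
by $\phi(i)=|i-n|$, and we use the inherited colouring. Put
$$M=n+k,\qquad r=k+1.$$
The essential walks are the closed walks with $2n-2$ steps that visit~$0$.
Indeed, the image of a walk from $m$ to $2n-m$ has this form, and a walk of
this form lifts by changing sides at one of its visits to~$0$.

The polygon has $2M$ vertices. The symmetry $(i,t)\mapsto(2n-i,t)$ becomes
$(p,q)\mapsto(q-M,p+M)$, which is the half turn. So the dots $(0,t)$ of
$B_n$ are the diameters, and the other dots are the centrally symmetric
pairs of the remaining relevant diagonals. The crossings are the images of
the type~$A$ crossings.

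Each dot is represented by a lift $(x,y)$ with $y-x\leq M$, unique up to
adding a multiple of $M$ to both entries. Call the residues of $x$ and $y$
modulo $M$ its {\em opener} and {\em closer}. The next proposition says that
these statistics determine a crossing. Its first assertion goes back, in
other coordinates, to Soll and Welker~\cite{SW}.

\begin{proposition}\label{prop:B}
Taking the set $O$ of openers and the set $C$ of closers is a bijection from
the crossings to the pairs of $r$-subsets of $\Z/M$. Exactly
$\frac rM\binom Mr^2$ crossings contain a diameter.
\end{proposition}

\begin{proof}
Given $O$ and $C$, list the integers in these residue classes as increasing
sequences $(x_j)$ and $(y_j)$, so that $x_{j+r}=x_j+M$ and $y_{j+r}=y_j+M$.
We follow the nonnesting policy of~\cite{FI}, under which what was opened
first is closed first. That is, we join $x_j$ to $y_{j+d}$ for a fixed~$d$.
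Put
$$\delta_d=\max_j\,(y_{j+d}-x_j).$$
This is strictly increasing in $d$, and $\delta_{d+r}=\delta_d+M$. We use
the unique $d$ with
\begin{equation}\label{eq:offset}
\delta_d\leq M<\delta_{d+1}.
\end{equation}
Reindex so that $d=0$ and $y_r>x_{r-1}+M$. Then
$$x_0<\cdots<x_{r-1}<y_0<\cdots<y_{r-1}\leq x_{r-1}+M<x_0+2M.$$
So the diagonals $(x_j,y_j)$ with $0\leq j<r$ cross pairwise, and they give
a crossing with statistics $(O,C)$.

Every crossing arises in this way from its own statistics. Indeed, choose a
type~$A$ crossing above it, with lifts $(z_j,z_{j+r})$, where
$z_{j+2r}=z_j+2M$. The $j$th dot is represented by
$$x_j=\max(z_j,\ z_{j+r}-M),\qquad y_j=\min(z_{j+r},\ z_j+M).$$
Both sequences increase strictly, and both gain $M$ when $j$ gains~$r$.
Hence there are $r$ distinct openers and $r$ distinct closers, joined in
order, and $\delta_0\leq M$. The numbers $f_j=z_{j+r}-z_j-M$ satisfy
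$f_{j+r}=-f_j$, so $f_j\leq0\leq f_{j+1}$ for some~$j$. For this $j$ we have
$y_{j+1}=z_{j+1}+M>z_j+M=x_j+M$. Thus $\delta_1>M$, and \eqref{eq:offset}
holds with $d=0$.

Finally, the crossing contains a diameter exactly when equality holds in
\eqref{eq:offset}, that is, when some $\delta_d$ is divisible by~$M$. The
$\delta_d$ occupy exactly $r$ residue classes, and rotating $C$ by $u$ adds
$u$ to each of them. So for every pair $(O,C)$, exactly $r$ of the $M$
rotations of $C$ give a crossing with a diameter. Averaging over all pairs
finishes the proof.
\end{proof}

On the nonnesting side the short roots play the part of the diameters.
Chains in trapezoidal posets such as this one were studied by
Stembridge~\cite{Stembridge}; we give a direct count.

\begin{proposition}\label{prop:Bnest}
There are $\binom Mr^2$ nestings, and $\frac rM\binom Mr^2$ of them contain
a short root.
\end{proposition}

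\begin{proof}
Put $e_0=0$ and $e_{-a}=-e_a$, and take the simple roots $e_{i+1}-e_i$ for
$0\leq i<n$. The positive roots are $e_b+e_a$ with $|a|<b\leq n$. The root
order is the product order on the pairs $(a,b)$, and the short roots are
those with $a=0$.

Let $\eta=0$ if short roots are allowed and $\eta=1$ if they are not. A
nesting $(a_1,b_1)\leq\cdots\leq(a_r,b_r)$ in which exactly $p$ of the $a_j$
are negative amounts to two rows
$$1\leq-a_p\leq\cdots\leq-a_1<b_1\leq\cdots\leq b_r\leq n,\qquad
\eta\leq a_{p+1}\leq\cdots\leq a_r\leq n,$$
subject to $a_j<b_j$ for $j>p$. If this last condition fails, take the
largest $j$ at which it fails and exchange the tails $(a_j,\ldots,a_r)$ and
$(b_{j+1},\ldots,b_r)$. This is the usual Lindstr\"om--Gessel--Viennot
exchange. It is a bijection from the failing pairs to all pairs of rows
obeying the same kind of inequalities, with the first row one entry longer
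and the second one entry shorter.

Let $H_j(m)=\binom{m+j-1}{j}$ count the weakly increasing sequences of
length $j$ on $m$ values, with $H_{-1}=0$. For $p>0$ the strict inequality
in the first row costs one value. So with $m=n+1-\eta$ the total is
\begin{multline*}
H_r(n)H_r(m)-H_{r+1}(n)H_{r-1}(m)\\
+\sum_{p=1}^r\bigl(H_{r+p}(n-1)H_{r-p}(m)-H_{r+p+1}(n-1)H_{r-p-1}(m)\bigr).
\end{multline*}
The sum telescopes to $H_{r+1}(n-1)H_{r-1}(m)$. Two uses of the identity
$H_j(x)-H_j(x-1)=H_{j-1}(x)$ reduce the total to $H_r(n)H_r(n-\eta)$. This
is $\binom Mr^2$ for $\eta=0$ and $(1-\frac rM)\binom Mr^2$ for $\eta=1$.
\end{proof}

\subsection{Type $D$}

Let $W=D_{n+1}$ with $n\geq3$. Then $h=2n$ and
$S=\{0^+,0^-,1,\ldots,n-1\}$, where $0^+$ and $0^-$ are both adjacent
to~$1$. We call the superscripts {\em tags}. In analogy with the central
merging of~\cite{FI}, erasing the tags {\em merges} walks and dots of
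$D_{n+1}$ into those of~$B_n$. We pull back the colouring from $B_n$, and
keep the notation $M$ and~$r$.

\begin{lemma}\label{lem:D}
A walk $(v_0,\ldots,v_{2n-2})$ is essential if and only if its merged walk
is essential for $B_n$ and
\begin{equation}\label{eq:tags}
\sigma\tau=(-1)^{(i-j)/2}\qquad\text{whenever }v_i=0^\sigma
\text{ and }v_j=0^\tau.
\end{equation}
\end{lemma}

\begin{proof}
We must decide which of these walks are nonzero in~$\Pi$. The involution
$s\mapsto s^*$ fixes $1,\ldots,n-1$, so by Theorem~\ref{th:quoted}(1) we
need only consider walks whose merged walk is closed. Put
$f_\pm=(1,0^\pm,1)$ and $g=(1,2,1)$. The relations \eqref{eq:mesh} read
\begin{gather*}
(0^\pm,1,0^\pm)=0,\qquad g=-f_+-f_-,\qquad (n-1,n-2,n-1)=0,\\
(i,i+1,i)=-(i,i-1,i)\quad\text{for }2\leq i\leq n-2.
\end{gather*}
The last relation lets us lower any peak of height at least~$3$ without
affecting the visits to~$0^\pm$.

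Suppose the walk starts and ends at $m\geq1$. After all such peaks are
lowered, it becomes $\pm\alpha u\beta$. Here $\alpha$ descends directly from
$m$ to~$1$, $\beta$ ascends directly from $1$ to~$m$, and $u$ is a product
of $n-m$ factors from $f_+,f_-,g$. Now expand each~$g$. Since $f_\pm^2=0$,
only the alternating products $u_+=f_+f_-\cdots$ and $u_-=f_-f_+\cdots$ can
survive. So there are three cases:
\begin{itemize}
\item if \eqref{eq:tags} fails, the walk is zero;
\item if the walk visits $0^\pm$ and \eqref{eq:tags} holds, it equals
$\pm\alpha u_+\beta$ or $\pm\alpha u_-\beta$;
\item if the walk avoids $0^\pm$, it equals $\pm\alpha(u_++u_-)\beta$.
\end{itemize}
A walk of the third kind, such as $\alpha g^{n-m}\beta$, is zero. For if we
raise its valleys repeatedly we must meet $(n-1,n-2,n-1)$, since a closed
walk with no valley would climb $n-1$ steps from~$m$. Hence
$\alpha u_+\beta=-\alpha u_-\beta$. Some walk from $m$ with $2n-2$ steps is
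nonzero, so both of these are nonzero.

Suppose instead that the walk goes from $0^\sigma$ to~$0^\tau$. Lowering
peaks turns it into $\pm(0^\sigma,1)\,u\,(1,0^\tau)$, where $u$ has $n-2$
factors. We have $(0^\sigma,1)f_\sigma=0=f_\tau(1,0^\tau)$. So the expansion
is zero if \eqref{eq:tags} fails, and otherwise it is, up to sign, the one
walk $(0^\sigma,1,0^{-\sigma},1,0^\sigma,\ldots)$. This walk is nonzero,
again by Theorem~\ref{th:quoted}(1).
\end{proof}

The dot $(0^\sigma,t)$ merges to the diameter whose lift of time $t$ is,
say, $(p,p+M)$. Give the end $p$ the sign $\sigma(-1)^p$, and give the end
$p+M$ the sign $\sigma(-1)^{p+k+1}$. The two dots over a diameter thereby
become its two signings.

\begin{proposition}\label{prop:D}
The crossings of $D_{n+1}$ are the sets of dots that come from alternating
families of $k+1$ pairwise crossing diagonals. A crossing of $B_n$ is the
merged image of two crossings if it contains a diameter, and of one
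otherwise.
\end{proposition}

\begin{proof}
Tags given at some of the visits of a walk to~$0$, and satisfying
\eqref{eq:tags}, extend to tags at all its visits satisfying
\eqref{eq:tags}. So by Lemma~\ref{lem:D}, a set of $k+1$ dots is a crossing
if and only if it merges to a crossing $X(\gamma,a)$ of $B_n$ and its tags
satisfy \eqref{eq:tags} at the indices~$a_j$.

Choose a type~$A$ crossing above $X(\gamma,a)$, with lifts $(z_j,z_{j+r})$
as in Proposition~\ref{prop:A}. Suppose the $j$th and $l$th dots are
diameters, with tags $\sigma_j$ and~$\sigma_l$. The difference of their
times is
$$2(z_j-z_l)=a_j-a_l+2(j-l).$$
Thus \eqref{eq:tags} says that
$\sigma_j(-1)^{z_j}\cdot\sigma_l(-1)^{z_l}=(-1)^{j-l}$. In other words, the
signs at $z_j$ and $z_l$ have product $(-1)^{j-l}$. The sign at $z_{j+r}$
is $(-1)^r$ times that at $z_j$, so these conditions together say that the
family is alternating. They depend only on the dots and their order in
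time, and not on the type~$A$ crossing chosen. If there is a diameter, its
tag is free and determines all the others.
\end{proof}

\begin{corollary}\label{cor:D}
There are $(1+\frac rM)\binom Mr^2$ crossings and as many nestings.
\end{corollary}

\begin{proof}
The crossings are counted by Propositions \ref{prop:B} and~\ref{prop:D}.

For the nestings, take the simple roots $e_1\pm e_*$ and $e_{i+1}-e_i$ for
$1\leq i<n$. Setting $e_*=0$ maps the positive roots onto those of~$B_n$.
Each long root has one preimage, and each short root $e_b$ has the two
preimages $e_b\pm e_*$. The coefficients of the two simple roots
$e_1\pm e_*$ in a positive root are $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$,
and the middle two cases are the preimages of short roots. The remaining
coefficients are those of the image. So roots compare as their images do,
except that $e_b+e_*$ and $e_{b'}-e_*$ are always incomparable. A nesting of
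$B_n$ therefore has two lifts if it contains a short root and one
otherwise. Now apply Proposition~\ref{prop:Bnest}.
\end{proof}

\subsection{Proof of the central theorem}

\begin{proof}[Proof of Theorem~\ref{th:central}]
Let $W$ be irreducible. By Corollary~\ref{cor:nonfaces}, the non-faces are
the sets of dots that contain a crossing. Every crossing has $k+1$
elements, so none properly contains another, and the crossings are the
minimal non-faces. For reducible $W$, the minimal non-faces of a join are
those of its factors, and they too have $k+1$ elements. This proves~(1).

Part~(2) follows from (1) and Proposition~\ref{prop:D}. Part~(3) follows
from (1) together with Corollary~\ref{cor:A} in type~$A$, Propositions
\ref{prop:B} and~\ref{prop:Bnest} in type~$B$, and Corollary~\ref{cor:D} in
type~$D$.
\end{proof}

In types $B$ and $D$ we obtained the equality in (3) by counting both
sides. We do not know whether crossings and nestings are equinumerous for
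all $k$ in the exceptional Weyl groups.

\end{document}
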